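\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\begin{document}

\title{Renormalization and vacuum energy of the local modified QCD:\\ absence of a quark mass hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The local modification of massless QCD proposed by Cabo Montes de Oca adds a squared Dirac operator to the action of each of six flavours. Its Green functions are shown to be those of ordinary QCD with six massless and six massive quarks. The model is therefore multiplicatively renormalizable to all orders, with no four quark, Pauli or mass counterterm, and it is not equivalent to massless QCD. Its vacuum energy is obtained at three loops for six arbitrary masses, with the interference between flavours in closed form. For $\alpha_s\le\pi/4$ and any quartic subtraction, this function has no local minimum at nonzero masses. The same holds at four loops when the renormalization scale is not below the masses. Beyond perturbation theory, a lattice inequality shows that unequal masses never lie below the lowest flavour symmetric energy. It holds at every gauge coupling, and also in the presence of Nambu--Jona-Lasinio terms of a definite sign.
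\end{abstract}

\maketitle

\section{Introduction}

The Standard Model accommodates the large ratios of the quark masses without explaining them. One possible explanation is that a flavour symmetric theory generates masses by dimensional transmutation \cite{CW} and selects a vacuum with a single heavy quark, as in the democratic pattern \cite{FP}.

Cabo Montes de Oca proposed a model for this purpose in Ref.~\cite{C1}. It adds to massless QCD a gauge invariant term $\overline\Psi_f\slashed D^2\Psi_f/m_f$ for each flavour, and fixes the $m_f$ by minimizing the vacuum energy. That work observed that the model is renormalizable by power counting, and reported a two loop energy with a minimum at nonzero mass. It left three questions open: how the model renormalizes, whether it is equivalent to massless QCD, and whether the interference between flavours, which begins at three loops, produces a hierarchy.

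Later work did not settle these questions. The free theory was quantized in Ref.~\cite{C2}, where massless and massive modes of opposite metric were found. Nambu--Jona-Lasinio (NJL) vertices were added in Refs.~\cite{C3,C4}, with the conjecture that diagrams with two flavours raise the energy of equal masses. Ref.~\cite{C4} evaluated the one loop divergence of the gluon self-energy, in a variant with $D_\mu D_\mu$ in place of $\slashed D^2$. A related second order QCD was renormalized at one loop in Ref.~\cite{VA}, and Dirac QCD was recovered for gyromagnetic factor two and vanishing self-couplings. Recently, tree level unitarity was studied for higher derivative fermions without gauge fields \cite{Abe}.

Here the three questions are answered. The interacting model is mapped exactly onto QCD with twelve flavours, which determines its renormalization to all orders and rules out the equivalence with massless QCD. The three loop energy is then obtained for arbitrary masses. It has no minimum at nonzero masses for $\alpha_s\le\pi/4$, and this conclusion is extended to four loops. Finally, the sign of the interference is determined without expanding in the coupling. It favours equal masses, contrary to the conjecture.

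Several tools are borrowed. Splitting a higher derivative field into ordinary ones goes back to Pais and Uhlenbeck \cite{PU}. It is standard in Lee--Wick gauge theories \cite{GOW} and was used for second order fermions in Ref.~\cite{Abe}. The QCD vacuum energy with one massive quark is taken from Refs.~\cite{FJJ,M3,M4}. The two mass diagram evaluated below is also contained, in terms of basis integrals, in the general potential of Ref.~\cite{Mgen}. The nonperturbative argument belongs to the family of QCD inequalities \cite{VW}. Its use of H\"older's inequality parallels Lieb's argument for replica symmetry at an integer number of replicas, reported in Ref.~\cite{vHP}.

Section II defines the model and treats its gluon condensate version. Section III derives the map onto QCD, and Section IV the renormalization. Section V gives the gluon self-energy, which is used in Section VI to study the vacuum energy at three and four loops. Section VII contains the nonperturbative inequality. The Summary collects the results and their limits.

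\section{The local modified QCD}

We work in Euclidean space of dimension $d=4-2\epsilon$, with weight $e^{-S}$, Hermitian Dirac matrices, $\mathrm{tr}\,1=4$ and gauge group $SU(3)$. The construction of Ref.~\cite{C1} has a gluon condensate parameter $C_g$ and six quark condensate parameters $C_f$.

Consider first $C_f=0$. The functional then contains an auxiliary field $\phi^a_\mu$ with the normalized weight $\exp(-\int\phi^2/2b)$, where $b=2C_g/(2\pi)^d$. The gluon, quark and ghost terms of massless QCD are evaluated at $\mathcal A=A+\phi$, while the gauge fixing term is $(\partial\cdot A)^2/2\xi$.

If $\mathcal A$ is taken as the integration variable, $\phi$ enters the action only through $(\partial\cdot\mathcal A-\partial\cdot\phi)^2/2\xi$. A Fourier mode of $\partial\cdot\phi$ is Gaussian with variance $bk^2$. Integration over $\phi$ therefore gives the weight
\begin{equation}
\exp\Big[-\frac12\int dx\,(\partial\cdot\mathcal A)\,\frac{1}{\xi-b\,\partial^2}\,(\partial\cdot\mathcal A)\Big].
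\end{equation}
This is a Gaussian average of the gauge conditions $\partial\cdot\mathcal A=\omega$, and the ghost term is their Faddeev--Popov term. Hence, to all orders, \emph{the pure gluon condensate model is massless QCD in another gauge}. Neither the vacuum energy nor any gauge invariant correlation function of $\mathcal A$ and the quarks depends on $C_g$.

The rest of the paper concerns the case $C_g=0$, which is the one studied in detail in Ref.~\cite{C1}. Its action is
\begin{equation}
S=S_g+\sum_{f=1}^{6}\int dx\,\overline\Psi_fK(m_f)\Psi_f,\qquad
K(m)=\slashed D+\frac{\slashed D^2}{m},\qquad m_f=\frac{(2\pi)^d}{C_f},
\label{action}
\end{equation}
where $S_g$ contains the usual gluon, gauge fixing and ghost terms. A Hermitian matrix of couplings reduces to this form by a flavour rotation. The change $\gamma_\mu\to-\gamma_\mu$, $\overline\Psi_f\to-\overline\Psi_f$ in the term of flavour $f$ reverses the sign of $m_f$, so we take $m_f>0$.

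The quark propagator decreases as $1/p^2$. Power counting and gauge invariance then allow the counterterms
\begin{equation}
\overline\Psi\Psi,\qquad \overline\Psi\sigma_{\mu\nu}F_{\mu\nu}\Psi,\qquad(\overline\Psi\Gamma\Psi)^2,
\label{allowed}
\end{equation}
none of which has an independent coefficient in (\ref{action}). Power counting alone thus does not show that (\ref{action}) is stable under renormalization.

\section{First order form of the quark condensate case}

For each flavour introduce an auxiliary spinor $\chi$, with the Lagrangian
\begin{equation}
\mathcal L=\overline\Psi\slashed D\Psi+\overline\chi\slashed D\Psi+\overline\Psi\slashed D\chi-m\,\overline\chi\chi .
\end{equation}
Integration over $\chi$ returns $\overline\Psi K(m)\Psi$. Barred and unbarred fields are independent integration variables, so we may set
\begin{equation}
q=\Psi+\chi,\qquad\overline q=\overline\Psi+\overline\chi,\qquad Q=-\chi,\qquad\overline Q=\overline\chi .
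\end{equation}
The Jacobian is constant, and one finds
\begin{equation}
\mathcal L=\overline q\slashed Dq+\overline Q(\slashed D+m)Q,\qquad\Psi=q+Q,\qquad\overline\Psi=\overline q-\overline Q .
\label{map}
\end{equation}

Let us verify that this relation holds for the dimensionally regularized diagrams. With sources $\eta,\overline\eta$, the quark integral of (\ref{action}) is $\exp(\mathrm{Tr}\ln K+\overline\eta K^{-1}\eta)$. Open quark lines obey
\begin{equation}
K^{-1}=\slashed D^{-1}-(\slashed D+m)^{-1}
\label{open}
\end{equation}
at each order in the gluon field, as multiplication by $K$ shows.

For closed lines the trace is cyclic, because loop momenta may be shifted. Under a variation of the gluon field,
\begin{equation}
\delta\,\mathrm{Tr}\ln K=\mathrm{Tr}\Big[K^{-1}\Big(1+\frac{2\slashed D}{m}\Big)\delta\slashed D\Big]
=\mathrm{Tr}\Big[\Big(\slashed D^{-1}+(\slashed D+m)^{-1}\Big)\delta\slashed D\Big].
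\label{closed}
\end{equation}
At zero field, $\mathrm{Tr}\ln K$ differs from $\mathrm{Tr}\ln\slashed D+\mathrm{Tr}\ln(\slashed D+m)$ by $-\ln m\,\mathrm{Tr}\,1$, which vanishes in dimensional regularization.

Equations (\ref{open}) and (\ref{closed}) are exactly the open and closed lines generated by (\ref{map}). Therefore \emph{the vacuum energy and all Green functions of (\ref{action}) equal those of QCD with the twelve masses $0,\dots,0,m_1,\dots,m_6$, with $\Psi$ and $\overline\Psi$ identified as in (\ref{map})}. This form also defines the model at $m_f=0$. Two properties follow.

1) The model has a hidden chiral symmetry $SU(6)_L\times SU(6)_R$ acting on the $q_f$. These quarks acquire no mass at any order.

2) The number of quarks $Q_f$ is conserved, so they cannot decay into $q_f$ and gluons. The indefinite metric of Ref.~\cite{C2} corresponds to the sign in $\overline\Psi=\overline q-\overline Q$, that is, to the conserved parity $(-1)^{N_Q}$. It has no effect on closed loops.

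\section{Renormalization of the Feynman expansion}

We use the renormalization theorem for QCD in the $\overline{\rm MS}$ scheme \cite{Collins}. It states that the off-shell Green functions become finite after a multiplicative renormalization of the fields, the coupling, the gauge parameter and the masses. The quark field factor $Z_2$ and the mass factor $Z_m$ are independent of the masses and are the same for all flavours.

Apply the map (\ref{map}) to the bare theory. Since $q$ and $Q$ have the same $Z_2$,
\begin{equation}
\Psi_0=Z_2^{1/2}(q+Q),\qquad\overline\Psi_0=Z_2^{1/2}(\overline q-\overline Q),\qquad m_{0f}=Z_mm_f .
\end{equation}
Every Green function of $Z_2^{-1/2}\Psi_0$ is then a finite sum of renormalized QCD Green functions. Hence the quark Lagrangian
\begin{equation}
Z_2\sum_f\overline\Psi_f\Big(\slashed D_0+\frac{\slashed D_0^2}{Z_mm_f}\Big)\Psi_f,
\end{equation}
with $D_0$ the bare covariant derivative, gives finite Green functions when all the constants are those of twelve flavour QCD. \emph{The model is multiplicatively renormalizable to all orders, and none of the counterterms (\ref{allowed}) is needed.}

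Write $a=g^2/16\pi^2=\alpha_s/4\pi$ and
\begin{equation}
\frac{da}{d\ln\mu^2}=-\beta(a)=-\sum_{k\ge0}\beta_ka^{k+2},\qquad
\frac{d\ln m_f}{d\ln\mu^2}=-\gamma(a)=-\sum_{k\ge0}\gamma_ka^{k+1}.
\end{equation}
These functions are thereby known to five loops \cite{BCK}. The coefficients needed below are
\begin{equation}
\beta_0=3,\qquad\beta_1=-50,\qquad\gamma_0=4,\qquad\gamma_1=\frac{122}{3},\qquad\gamma_2=\frac{137}{9}-640\zeta_3 .
\label{rg}
\end{equation}

The model is asymptotically free, and the ratios $m_f/m_{f'}$ do not run. The coefficient $\beta_0$ is scheme independent and governs observables such as the static force at short distance. Its value in massless QCD with six flavours is $7$. Thus \emph{the two theories are not equivalent}. Massless QCD is recovered at momenta far below all the $m_f$, where the $Q_f$ decouple.

\section{The gluon self-energy at one loop}

Write the inverse transverse gluon propagator as $k^2[1+\Pi(k^2)]$. By (\ref{closed}), the quark diagrams of the model add up to ordinary Dirac loops. Their sum is transverse and is given by
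\begin{align}
\Pi_{\rm quark}(k^2)&=\sum_f\big[P(k^2,0)+P(k^2,m_f)\big],\nonumber\\
P(k^2,m)&=4a\,e^{\gamma_E\epsilon}\,\Gamma(\epsilon)\int_0^1dx\,x(1-x)
\Big[\frac{\mu^2}{m^2+x(1-x)k^2}\Big]^{\epsilon}.
\label{P}
\end{align}

The self-energy $k^2\Pi$ vanishes at $k=0$, so no gluon mass arises. The total transverse function printed in Ref.~\cite{C1} does not vanish there. This is seen by inserting $L_{34}(0,m)=(1-d/2)L_m/m^2$, in the notation of that paper. That expression, and the two loop energy derived from it, must be replaced by the ones given here.

\section{Vacuum energy}

Let $\mathbf m=(m_1,\dots,m_6)$ and $L_f=\ln(m_f^2/\mu^2)$. We write the $\overline{\rm MS}$ vacuum energy density as
\begin{equation}
V(\mathbf m)=\frac{3}{16\pi^2}\,U,\qquad U=U_0+aU_1+a^2U_2+a^3U_3+\dots,
\end{equation}
where $U_k$ has $k+1$ loops.

\subsection{Single flavour terms}

The energy of QCD with one massive quark is given through three loops in Eqs.~(4.35)--(4.37) of Ref.~\cite{M4}. For $SU(3)$ and twelve flavours in total it reads $U=m^4[v_0+av_1+a^2(v_2+j_0)]$, with
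\begin{align}
v_0&=-L+\frac32,\qquad v_1=8L^2-\frac{64}{3}L+24,\nonumber\\
v_2&=-\frac{152}{3}L^3+220L^2+\Big(\frac{32}{3}\zeta_3-\frac{4226}{9}\Big)L+k_0,\label{v}\\
k_0&=\frac{12229}{27}-\frac{416}{3}\zeta_3+\frac{176}{405}\pi^4
+\frac{64}{27}\ln^22\,(\pi^2-\ln^22)-\frac{512}{9}\mathrm{Li}_4(\tfrac12)\simeq309.826,\nonumber\\
j_0&=32L+64\zeta_3-\frac{464}{9}.\label{j0}
\end{align}
Here $j_0$ is the term of that reference which is proportional to $T_F$ and does not contain the number of flavours.

\subsection{Three loop interference term}

A quark loop needs at least two gluon vertices. At order $g^4$, the only diagram with two quark loops is therefore a gluon ring with two self-energy insertions. Put $\delta_f=P(k^2,m_f)-P(k^2,0)$, which is finite as $\epsilon\to0$.

The ring is the second order term of $\frac12\cdot8(d-1)\int_k\ln(1+\Pi)$, where $\int_k$ is the $\overline{\rm MS}$ loop measure. Its part quadratic in the $\delta_f$ is
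\begin{equation}
V_{\rm ring}=-2(d-1)\int_k\Big(\sum_f\delta_f\Big)^2
\equiv-\frac{3}{16\pi^2}\,32a^2\sum_{f,f'}m_f^2m_{f'}^2\,I_{ff'} .
\label{ring}
\end{equation}
Every other contribution through three loops depends on at most one mass. We evaluate $I_{ff'}$ by dividing the integral at a large momentum $k=\Lambda$.

Above $\Lambda$, Eq.~(\ref{P}) gives, to first order in $\epsilon$ in the coefficients,
\begin{equation}
\delta_f\simeq-4a(1+2\epsilon)\frac{m_f^2}{k^2}\Big(\frac{\mu^2}{k^2}\Big)^{\epsilon},\qquad
\int_k=\frac{1+\epsilon}{16\pi^2}\int k^2dk^2\Big(\frac{\mu^2}{k^2}\Big)^{\epsilon}.
\end{equation}
Since $d-1=3(1-2\epsilon/3)$, this region contributes
\begin{equation}
\Big(1+\frac{13}{3}\epsilon\Big)\frac{1}{3\epsilon}\Big(\frac{\mu^2}{\Lambda^2}\Big)^{3\epsilon}
=\frac1{3\epsilon}+\frac{13}{9}+\ln\frac{\mu^2}{\Lambda^2}+O(\epsilon),
\label{high}
\end{equation}
up to terms which vanish as $\Lambda\to\infty$.

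Below $\Lambda$ we may set $\epsilon=0$. Then
\begin{equation}
\delta_f=-4a\,\frac{m_f^2}{k^2}\,\varphi\Big(\ln\frac{m_f^2}{k^2}\Big),\qquad
\varphi(u)=\int_0^1dx\,\frac{\ln(1+y)}{y},\qquad y=\frac{e^u}{x(1-x)} .
\end{equation}
The function $\varphi$ decreases from $1$ to $0$. It can thus be written as $\varphi(u)=\mathrm{Prob}(X>u)$ for a random variable $X$. From $\int_0^\infty y^{s-2}\ln(1+y)\,dy=\pi/[(1-s)\sin\pi s]$, valid for $0<s<1$, one obtains
\begin{equation}
\langle e^{sX}\rangle=s\int du\,e^{su}\varphi(u)
=\frac{\pi s}{(1-s)\sin\pi s}\,\frac{\Gamma(1+s)^2}{\Gamma(2+2s)} .
\label{mgf}
\end{equation}
The last expression continues to $|\mathrm{Re}\,s|<1$ and gives $\langle X\rangle=-1$.

Let $X'$ be an independent copy of $X$. The product of the two functions $\varphi$ is the probability that $\ln k^2$ exceeds both $\ln m_f^2-X$ and $\ln m_{f'}^2-X'$. For $\Lambda\to\infty$ its integral over $\ln k^2<\ln\Lambda^2$ is
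\begin{equation}
\ln\Lambda^2-\big\langle\max(\ln m_f^2-X,\ \ln m_{f'}^2-X')\big\rangle
=\ln\frac{\Lambda^2}{m_fm_{f'}}-1-\frac12G(L_f-L_{f'}),
\label{low}
\end{equation}
where $G(\ell)=\langle|X-X'-\ell|\rangle$. This function is even and convex, so that $G(\ell)\ge G(0)$.

Adding (\ref{high}) and (\ref{low}) and removing the pole turns $-32I_{ff'}$ into
\begin{equation}
j_{ff'}=16\big[L_f+L_{f'}+G(L_f-L_{f'})\big]-\frac{128}{9}.
\label{j}
\end{equation}

To evaluate $G$, use $|y|=2\max(y,0)-y$ and $\max(y,0)=\int ds\,e^{sy}/(2\pi i\,s^2)$ along a line $0<\mathrm{Re}\,s<1$. The product of (\ref{mgf}) at $s$ and $-s$ simplifies by the reflection formula, and gives
\begin{align}
G(\ell)&=|\ell|+2\int\frac{ds}{2\pi i}\,e^{-s|\ell|}\,r(s)\,\frac{\pi^3\cos\pi s}{\sin^3\pi s},\\
r(s)&=\frac{s}{(1-s^2)(1-4s^2)}
=\frac16\Big[\frac1{s-1}+\frac1{s+1}-\frac1{s-\frac12}-\frac1{s+\frac12}\Big].\nonumber
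\end{align}
The trigonometric factor vanishes at $s=\frac12$, and near an integer $n$ it equals $(s-n)^{-3}+O(s-n)$. Closing the contour to the right yields
\begin{equation}
G(\ell)=|\ell|-\frac13\,\partial_s^3\big[(s-1)r(s)e^{-s|\ell|}\big]_{s=1}
-\sum_{n\ge2}\partial_s^2\big[r(s)e^{-s|\ell|}\big]_{s=n}.
\end{equation}

Each partial fraction sums to polylogarithms. Let $\rho=e^{-|\ell|/2}$ be the ratio of the smaller mass to the larger one, and define $\Phi(y)=\ln^2|y|\,\mathrm{Li}_1(y)-2\ln|y|\,\mathrm{Li}_2(y)+2\,\mathrm{Li}_3(y)$. Then
\begin{equation}
G=\frac23\Big(\rho+\frac1\rho\Big)\big[\Phi(\rho)-\Phi(-\rho)\big]
-\frac16\Big(\rho^2+\frac1{\rho^2}\Big)\Phi(\rho^2)
-\frac49\rho^2\ln^3\rho-\frac23\ln^2\rho-\frac73 .
\label{G}
\end{equation}
In particular $G(0)=4\zeta_3-\frac73$. Equation (\ref{j}) then gives $j_{ff}=j_0$, in agreement with the independent result (\ref{j0}).

The complete three loop energy of the model is therefore
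\begin{equation}
U=\sum_fm_f^4\big[v_0(L_f)+a\,v_1(L_f)+a^2v_2(L_f)\big]+a^2\sum_{f,f'}m_f^2m_{f'}^2\,j_{ff'} .
\label{U}
\end{equation}
Terms containing a vanishing mass are zero by continuity.

\subsection{Absence of minima at three loops}

The vacuum energy needs subtractions proportional to $\sum m_f^4$ and $(\sum m_f^2)^2$. Their finite parts are arbitrary, and they move the stationary points. We therefore consider $U+H$, where $H(\mathbf m)$ is any homogeneous function of degree four. Define
\begin{equation}
\theta=\sum_fm_f\frac{\partial}{\partial m_f},\qquad R=-\frac18\,\theta(\theta-4)\,U .
\end{equation}

Suppose that $U+H$ has a local minimum at $\mathbf m\ne0$. Rescaling all the masses shows that $\theta(U+H)=0$ and $\theta^2(U+H)\ge0$. This variation is available even if some masses vanish. Since $(\theta-4)H=0$, it follows that $R\le0$. Thus $R>0$ excludes a local minimum for every $H$.

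The operator $-\frac18\theta(\theta-4)$ sends $m^4v(L)$ to $-m^4(v'+\frac12v'')$, and it sends $m_f^2m_{f'}^2j_{ff'}$ to $-32m_f^2m_{f'}^2$. Equation (\ref{U}) gives
\begin{equation}
R=\sum_fm_f^4\Big[1+a\Big(\frac{40}{3}-16L_f\Big)+a^2\big(152L_f^2-288L_f+c_2\big)\Big]
-32a^2\Big(\sum_fm_f^2\Big)^2,
\label{R}
\end{equation}
with $c_2=\frac{2246}{9}-\frac{32}{3}\zeta_3>236$. Using $(\sum m_f^2)^2\le6\sum m_f^4$ and writing $y_f=aL_f$, we find
\begin{equation}
R\ge\sum_fm_f^4\Big[1+\frac{40}{3}a+44a^2-16(1+18a)y_f+152y_f^2\Big].
\label{Rlow}
\end{equation}
The last two terms in the bracket add up to at least $-\frac8{19}(1+18a)^2$. Hence
\begin{equation}
R\ge\frac1{19}\Big(11-\frac{104}{3}a-1756a^2\Big)\sum_fm_f^4\ge\frac1{10}\sum_fm_f^4
\qquad\text{for }0\le a\le\frac1{16}.
\end{equation}

Therefore, \emph{for $\alpha_s(\mu)\le\pi/4$ and any quartic subtraction, the three loop energy has no local minimum at $\mathbf m\ne0$}. There is no restriction on the mass ratios or on $m_f/\mu$.

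Equation (\ref{R}) also shows why a two loop calculation can produce a minimum. At that order and at small coupling the bracket is close to $1-16y_f$, which becomes negative for exponentially large $m_f/\mu$. By (\ref{rg}), however, the leading logarithms sum to the positive function
\begin{equation}
(1+3y_f)^{-16/3}=1-16y_f+152y_f^2-\dots .
\end{equation}
The change of sign is an effect of truncating this series.

\subsection{Four loop terms}

The next order of $R$ can be found without computing $U_3$. The renormalization group equation of the energy is
\begin{equation}
\Big[\frac{\partial}{\partial\ln\mu^2}-\beta\frac{\partial}{\partial a}-\gamma\,\theta\Big]U
=\Gamma^{\rm d}\sum_fm_f^4+\Gamma^{\rm nd}\Big(\sum_fm_f^2\Big)^2 .
\label{rge}
\end{equation}
The vacuum anomalous dimensions on the right are known to five loops \cite{BC,MMS}. For twelve flavours,
\begin{equation}
\Gamma^{\rm d}=1+\frac{16}{3}a+\Big(\frac{194}{9}-\frac{32}{3}\zeta_3\Big)a^2-1352.42\,a^3+\dots,\qquad
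\Gamma^{\rm nd}=-32a^2-1652.21\,a^3+\dots .
\label{Gam}
\end{equation}
In the notation of Ref.~\cite{M4}, the $l$ loop coefficient of their sum is $-l\,z^\lambda_{l,1}/N_c$ at unit couplings. The terms with more powers of $T_F$ than of $n_q$ form $\Gamma^{\rm nd}$.

The operator $\theta(\theta-4)$ commutes with the bracket in (\ref{rge}) and annihilates the right side. So $R$ is renormalization group invariant, and a natural scale at which to evaluate it is $\mu=\max_fm_f$.

Dimensional analysis gives $R=\frac14\theta\,\partial U/\partial\ln\mu^2$. At order $a^3$, Eq.~(\ref{rge}) reads
\begin{equation}
\frac{\partial U_3}{\partial\ln\mu^2}=\Gamma_3^{\rm d}\sum_fm_f^4+\Gamma_3^{\rm nd}\Big(\sum_fm_f^2\Big)^2
+(2\beta_0+\gamma_0\theta)U_2+(\beta_1+\gamma_1\theta)U_1+\gamma_2\theta U_0 .
\end{equation}
The right side equals $\sum_fm_f^4\,s(L_f)+\sum_{f,f'}m_f^2m_{f'}^2(\Gamma_3^{\rm nd}+256+22j_{ff'})$, where
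\begin{align}
s(L)&=\Gamma_3^{\rm d}+22v_2+8v_2'+\frac{338}{3}v_1+\frac{244}{3}v_1'+4\gamma_2(1-L)\nonumber\\
&\simeq-1114.7L^3+4525.3L^2-4614.0L-237.6 .
\end{align}
Applying $\theta/4$ gives the coefficient of $a^3$ in $R$:
\begin{align}
R_3\simeq{}&\sum_fm_f^4\big(-1114.7L_f^3+2853.3L_f^2-88.7L_f-2544.6\big)\nonumber\\
&+\sum_{f,f'}m_f^2m_{f'}^2\Big\{352\big[L_f+L_{f'}+G(L_f-L_{f'})\big]-1357.1\Big\}.
\end{align}

Now let $\mu\ge\max_fm_f$, so that every $L_f\le0$. Put $M^2=\sum m_f^4$ and $Y^2=\sum m_f^4L_f^2$. The odd powers of $L_f$ in the first line contribute nonnegative terms. Since $G\ge G(0)$, the braces are at least $352(L_f+L_{f'})-486$. The Cauchy--Schwarz inequality then gives
\begin{equation}
R_3\ge2853\,Y^2-4224\,MY-(2545+2916)M^2\ge-7025\,M^2 .
\end{equation}
In (\ref{Rlow}) the terms containing $y_f$ are now nonnegative. Through four loops,
\begin{equation}
R\ge\Big(1+\frac{40}{3}a+44a^2-7025a^3\Big)M^2\ge\frac{M^2}{12}\qquad\text{for }0\le a\le\frac1{16},
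\end{equation}
because $7025a^3\le28a$ in this range. Thus, \emph{for $\alpha_s(\mu)\le\pi/4$ and any quartic subtraction, the four loop energy has no local minimum at a point with $0<\max_fm_f\le\mu$}.

\section{Flavour symmetry beyond the loop expansion}

The preceding results do not apply when all the masses lie in the strong coupling region. We now compare equal and unequal masses at arbitrary coupling. NJL vertices of the kind proposed in Refs.~\cite{C3,C4} are included.

\subsection{An inequality for the vacuum energy}

Take a finite lattice with $\Omega$ sites, the Haar measure for the links, and any real continuous gauge action $S_G$. Consider
\begin{equation}
S=S_G+\sum_f\overline\Psi_fK(m_f)\Psi_f-\frac12\sum_{x,A}\lambda_AJ_A(x)^2,\qquad
J_A=\sum_fz(m_f)\,\overline\Psi_f\Gamma_A\Psi_f .
\label{lat}
\end{equation}
The function $z$ is real and otherwise arbitrary. For example, $z=1/m$ if the couplings refer to quark fields of dimension one. We assume that
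\begin{equation}
\gamma_5K(m)\ \text{and}\ \gamma_5\Gamma_A\ \text{are Hermitian},\qquad\lambda_A\ge0 .
\label{hyp}
\end{equation}

The condition on $K$ holds for $K=D+D^2/m$, with $D$ the Wilson or the overlap Dirac operator. It still holds if $D^2$ is replaced by the covariant Laplacian, as in Ref.~\cite{C4}, or if real mass and Pauli terms are added.

The condition on $\Gamma_A$ holds for $1$, $\gamma_5$, $i\gamma_\mu$, $\gamma_\mu\gamma_5$ and $\frac i2[\gamma_\mu,\gamma_\nu]$, each multiplied by $1$ or by a colour generator. Positive $\lambda_A$ includes the attractive scalar interaction and the current interaction with the sign of gluon exchange. The model (\ref{action}) is the case $\lambda_A=0$.

Let $Z(\mathbf m)$ be the partition function, and define
\begin{equation}
V(\mathbf m)=-\frac1\Omega\ln|Z(\mathbf m)|+\sum_fu(m_f),\qquad W(m)=V(m,\dots,m).
\end{equation}
The function $u$ is arbitrary. It accounts for the normalization of the measure and for every subtraction which is a sum over flavours.

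Introduce independent real Gaussian fields $\sigma_A(x)$ of variance $\lambda_A$. They linearize the quartic terms, and the quark integral gives
\begin{equation}
Z(\mathbf m)=\int d\nu\prod_{f=1}^6w(m_f),\qquad
w(m)=\det\Big[K(m)+z(m)\sum_A\sigma_A\Gamma_A\Big].
\end{equation}
Here $d\nu$ is a positive measure on the links and the $\sigma_A$, and it does not depend on the masses.

By (\ref{hyp}), the matrix in brackets becomes Hermitian after multiplication by $\gamma_5$, whose determinant is one. Hence $w$ is real. It need not be positive, but $|w|^6=w^6$ because the number of flavours is even. H\"older's inequality gives
\begin{equation}
|Z(\mathbf m)|\le\prod_f\Big(\int d\nu\,w(m_f)^6\Big)^{1/6}=\prod_fZ(m_f,\dots,m_f)^{1/6}.
\end{equation}
Taking logarithms, we obtain
\begin{equation}
\Delta(\mathbf m)\equiv V(\mathbf m)-\frac16\sum_fW(m_f)\ \ge\ 0 .
\label{main}
\end{equation}

The function $u$ cancels in $\Delta$. \emph{The inequality holds for every gauge coupling, lattice spacing and volume.} It therefore holds in every infinite volume or continuum limit in which $V$ converges pointwise. The following consequences use only (\ref{main}), so they hold in those limits too.

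1) One has $V(\mathbf m)\ge\min_fW(m_f)$. Any set of masses can be replaced by six copies of one of its members without raising the energy. In particular $\inf V=\inf W$. If $\mathbf m$ is an absolute minimum of $V$, every $m_f$ is an absolute minimum of $W$.

2) If $m_*$ is a local minimum of $W$, then $(m_*,\dots,m_*)$ is a local minimum of $V$. Indeed, $W(m_f)\ge W(m_*)$ for all $m_f$ near $m_*$. Such a vacuum has no instability towards splitting the masses.

3) A tie with an asymmetric vacuum requires tuning. Replace $u(m)$ by $u(m)+t\,m^4$, where $t$ is the free quartic subtraction constant. Let $m$ and $m'$ minimize the resulting functions $W$ at $t$ and at $t'>t$. Adding the two inequalities which express this gives $(t'-t)(m'^4-m^4)\le0$, so $m'\le m$. The open intervals spanned by the minimizers at different $t$ are thus disjoint, and only countably many of them can be nonempty. By property 1, \emph{for all $t$ outside a countable set, every absolute minimum of $V$ has six equal masses}.

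\subsection{Size of the interference energy}

One subtraction is not a sum over flavours, namely a term $h\,(\sum m_f^2)^2$ added to $U$. It contributes to $\Delta$ a positive multiple of $-h\sum_{f<f'}(m_f^2-m_{f'}^2)^2$. A bare term with $h\le0$ preserves (\ref{main}). A bare term with $h>0$ would favour unequal masses already at tree level, as happens in potentials for Yukawa fields \cite{EFN}.

The model (\ref{action}) has no such bare term, and the renormalization group shows that it needs none. We follow the method used for invariant quark condensates \cite{SC}. By (\ref{rge}) and (\ref{Gam}), independence of $\mu$ requires at leading order
\begin{equation}
-3a^2\frac{dh}{da}=16\,a\,h+32a^2,\qquad\text{so that}\qquad h=-\frac{32}{19}a+C\,a^{-16/3}.
\end{equation}
If the term is absent at a cutoff where the coupling is $a_0$, then $h(a_0)=O(a_0^2)$ and $C=O(a_0^{19/3})$. By asymptotic freedom, $C\to0$ when the cutoff is removed.

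For a regularization which respects the chiral symmetry of (\ref{map}), and $\mu$ of the order of the masses, it follows that
\begin{equation}
\Delta=\frac{3\alpha_s}{38\pi^3}\sum_{f<f'}\big(m_f^2-m_{f'}^2\big)^2+O(\alpha_s^2).
\label{gap}
\end{equation}
At weak coupling, splitting the masses thus costs a strictly positive interference energy, in agreement with (\ref{main}). Summing the ultraviolet logarithms raises this energy from order $\alpha_s^2$ to order $\alpha_s$.

\subsection{The sign of the NJL couplings}

The sign condition in (\ref{hyp}) cannot simply be dropped. Set the links to unity, take antiperiodic boundary conditions, and expand (\ref{lat}) to first order in the $\lambda_A$. The terms with two different flavours are products of expectation values of bilinears. By colour and lattice symmetries, only the colour singlet scalar has a nonzero expectation value. Calling its coupling $\lambda_S$, we find
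\begin{equation}
\Delta=\frac{\lambda_S}{2}\sum_{f<f'}(\Sigma_f-\Sigma_{f'})^2+O(\lambda^2),\qquad
\Sigma_f=z(m_f)\langle\overline\Psi_f\Psi_f\rangle .
\end{equation}
These are the two loop interference diagrams suggested in Ref.~\cite{C3}. They favour unequal masses precisely when the scalar interaction is repulsive, $\lambda_S<0$.

\section{Summary}

The quark condensate model of Ref.~\cite{C1} is QCD with six massless and six massive flavours, written in other variables. It is renormalizable to all orders in its original form, and it differs from massless QCD at short distances. The gluon condensate model, in contrast, is massless QCD in another gauge.

The three loop vacuum energy is given for arbitrary masses by Eqs.~(\ref{v}), (\ref{j}), (\ref{G}) and (\ref{U}). For $\alpha_s\le\pi/4$ it has no local minimum at nonzero masses, whatever the quartic subtraction. The same holds at four loops for $\mu\ge\max_fm_f$. At arbitrary coupling, Eq.~(\ref{main}) shows that no hierarchical vacuum lies below the flavour symmetric ones. Minimizing the vacuum energy of this model therefore does not generate the quark mass hierarchy.

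Some cases remain outside these results. The model with both $C_g$ and $C_f$ nonzero was not treated. The lattice inequality does not establish the existence of a continuum limit, and it does not exclude metastable asymmetric states at strong coupling. Extensions with some $\lambda_A<0$, or with an explicit potential coupling different $m_f$, are not decided here. Within the family (\ref{lat}), with the stated Hermiticity conditions, one of these two ingredients is necessary for a hierarchy to be energetically preferred.

\end{document}
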